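\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\textup{M}}
\newcommand{\U}{\textup{U}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\D}{\textup{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}

\title[The Noncommutative ADHM Equations]{A Short Derivation of the \\[4pt] Noncommutative ADHM Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Brain and van Suijlekom which identify self-conjugate monads for the Moyal-Groenewold plane $\RR^4_\hbar$ and the Connes-Landi plane $\RR^4_\theta$ with solutions of deformed ADHM equations modulo $\U(k)$. The monad condition says that the Gram matrix of the coefficients is a combination of the six relations among the twistor coordinates. Both the normal form and the equations can be read off from this one matrix. The argument uses only linear algebra and treats the two planes together, in every rank.
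\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ADHM construction \cite{adhm} describes instantons on $\RR^4$ by monads, which are three-term complexes depending linearly on the coordinates of twistor space. In suitable bases a monad amounts to four matrices $B_1,B_2,I,J$ obeying two quadratic equations \cite{don}. Nekrasov and Schwarz \cite{ns} discovered that on the Moyal plane one of these equations acquires a constant term. Kapustin, Kuznetsov and Orlov \cite{kko} then matched the solutions with complexes on a noncommutative projective three-space satisfying a reality condition.

Monads for the deformation of Connes and Landi \cite{cl} were studied by Brain and Landi \cite{bl1,bl2}. Building on this, Brain and van Suijlekom \cite{bvs} obtained both deformations by cocycle twisting. Their main results \cite[Theorems~5.17 and~6.15]{bvs} describe, for each plane, the equivalence classes of self-conjugate monads as $\U(k)$-orbits of solutions to explicit matrix equations. A result of the same kind for a different toric deformation is due to Cirio, Landi and Szabo \cite[Theorem~4.40]{cls}.

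The proof in \cite{bvs} is carried out once for each plane. It expands the monad condition into ten matrix equations. It then uses the triviality of the cohomology bundle on the line at infinity, together with an argument from \cite{oss}, to invert a certain product of coefficients. Bases are chosen, the equations are solved for the remaining blocks, and only then is self-conjugacy imposed on these blocks. The residual symmetry is identified by analogy with \cite{don}.

Here we impose self-conjugacy first. The coefficients of the composite of the two monad maps then form a Gram matrix $G$, and the composite vanishes exactly when $G$ is a combination of the defining relations of the algebra. This gives the shape of $G$ with no equations to solve. The product to be inverted is a diagonal block of $G$, and is positive definite because the first monad map is injective. Thus no vector bundles are needed. The last two block rows of $G$ give the normal form, in a basis which is automatically orthonormal, and the remaining corner gives the ADHM equations.

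The normalisation we use is not new. It is the passage to the `canonical form' of classical ADHM data, which goes back to \cite{cftg} and is reviewed in \cite{dhkm}, where the undeformed constraints also appear as conditions on Gram blocks. Our contribution is to read the deformed constraints directly from the relations of the algebra, so that this elementary normalisation suffices for both theorems.

We set up the definitions in \S\ref{se:monads} and give the entire proof in \S\ref{se:proof}; it relies on none of the works cited. In \S\ref{se:planes} we specialise to the two planes. The printed statements in \cite{bvs} need some emendation: the changes of basis must be complex, the monads must be framed, exactness is to be required only at infinity, and the Moyal equations have no solutions until a factor of $\ii$ is removed. We explain there why each change is needed. We close by showing how a solution yields an anti-self-dual connection.

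\subsection{Conventions}
We fix positive integers $k$ and $r$, the charge and the rank; in \cite{bvs} one has $r=2$. A star on a matrix denotes its conjugate transpose and $1$ denotes an identity matrix of the appropriate size. Complex matrices commute with the generators of all our algebras.

\section{Monads on Deformed Twistor Space}\label{se:monads}
In this section we introduce one family of algebras containing both deformations, followed by the objects to be classified.

\subsection{The twistor coordinates}
Let $\mu,c\in\C$ with $|\mu|=1$. We write $S$ for the complex unital algebra with generators $z_1,\ldots,z_4$ and relations
\begin{equation}\label{rels}
\begin{aligned}
z_1z_2&=z_2z_1, &\qquad z_4z_1&=\bar\mu z_1z_4, &\qquad z_3z_2&=\bar\mu z_2z_3,\\
z_3z_4&=z_4z_3+cz_1z_2, & z_3z_1&=\mu z_1z_3, & z_4z_2&=\mu z_2z_4.
\end{aligned}
\end{equation}
Putting $z_1=z_2=0$ leaves the commutative algebra $\C[z_3,z_4]$. This is the homogeneous coordinate algebra of the {\em line at infinity} $\ell_\infty$. In particular, a matrix over $S$ can be evaluated at each point $(0,0,s,t)\neq0$ of this line.

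\subsection{Self-conjugate monads}
Put $(w_1,w_2,w_3,w_4):=(-z_2,z_1,-z_4,z_3)$. Given a block row $M=(M_1~M_2~M_3~M_4)$ of complex $(2k+r)\times k$ matrices, we form the maps of free right modules
\begin{equation}\label{maps}
S^k\xrightarrow{\ \sigma\ }S^{2k+r}\xrightarrow{\ \tau\ }S^k,\qquad
\sigma:=\sum_jM_jz_j,\qquad \tau:=\sum_jM_j^*w_j.
\end{equation}
The coefficients of $z_1,\ldots,z_4$ in $\tau$ are thus $M_2^*$, $-M_1^*$, $M_4^*$, $-M_3^*$. These are the reality conditions by which self-conjugacy is expressed in \cite[\S4.1]{bvs}.

\begin{defn}\label{de:monad}
We call $M$ a {\em self-conjugate monad} if $\tau\sigma=0$ and if, at each point of $\ell_\infty$, the map $\sigma$ is injective and $\tau$ is surjective. A {\em framing} of $M$ is a complex $(2k+r)\times r$ matrix $\phi$ with $\phi^*\phi=1$ such that $\tau\phi=0$ on $\ell_\infty$, that is, $M_3^*\phi=M_4^*\phi=0$.
\end{defn}

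We do not assume that the cohomology is trivial on $\ell_\infty$. That every self-conjugate monad has a framing will come out of the proof.

\begin{defn}\label{de:equiv}
Two self-conjugate monads $M$, $M'$ are {\em equivalent} if $M'_j=UM_jW$ for $j=1,\ldots,4$, for some $U\in\U(2k+r)$ and $W\in\GL(k,\C)$. For framed monads we require in addition that $\phi'=U\phi$.
\end{defn}

Such a change of bases sends $\sigma$ to $U\sigma W$ and $\tau$ to $W^*\tau U^*$, so it preserves the conditions of Definition~\ref{de:monad}.

\section{The Deformed ADHM Equations}\label{se:proof}
We now express the monad condition in terms of a single matrix and deduce the classification.

\subsection{The Gram matrix of a monad}
Let $G:=M^*M$ be the Hermitian matrix with $k\times k$ blocks $G_{jl}=M_j^*M_l$.

\begin{lem}\label{le:gram}
One has $\tau\sigma=0$ if and only if there are $A,D,B_1,B_2\in\M_k(\C)$ such that
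\begin{equation}\label{gram}
G=\begin{pmatrix}
A&0&B_1^*&B_2^*\\
0&A-cD&-\mu B_2&\bar\mu B_1\\
B_1&-\bar\mu B_2^*&D&0\\
B_2&\mu B_1^*&0&D
\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
The sixteen products $w_jz_l$ form a basis of the quadratic part of the free algebra on $z_1,\ldots,z_4$. In this basis the six relations \eqref{rels} are, up to non-zero scalars,
\begin{align*}
&w_1z_1+w_2z_2, && w_3z_1+\bar\mu w_2z_4, && w_1z_3+\mu w_4z_2,\\
&w_3z_3+w_4z_4-cw_2z_2, && w_4z_1-\mu w_2z_3, && w_1z_4-\bar\mu w_3z_2.
\end{align*}
By the definition of $S$, the quadratic expression $\tau\sigma=\sum_{j,l}G_{jl}w_jz_l$ vanishes exactly when it is a combination of these six with matrix coefficients. Call the coefficients, column by column, $A,D$; $B_1,B_2$; $C_1,C_2$. Since $G$ is Hermitian we have $C_j=B_j^*$, and the combination is then \eqref{gram}.
\end{proof}

\subsection{The classification of monads}
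To any $B_1,B_2\in\M_k(\C)$, $I\in\M_{k\times r}(\C)$ and $J\in\M_{r\times k}(\C)$ we associate the {\em standard pair}
\begin{equation}\label{std}
M=\begin{pmatrix}
B_1&-\bar\mu B_2^*&1&0\\
B_2&\mu B_1^*&0&1\\
J&I^*&0&0
\end{pmatrix},\qquad
\phi=\begin{pmatrix}0\\0\\1\end{pmatrix}.
\end{equation}

\begin{thm}\label{th:main}
The formula \eqref{std} identifies the space of equivalence classes of framed self-conjugate monads with the quotient of the set of solutions of
\begin{enumerate}[\hspace{0.5cm}(i)]
\item $\bar\mu B_1B_2-\mu B_2B_1+IJ=0$,
\item $[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=-c\,1$
\end{enumerate}
by the action $(B_1,B_2,I,J)\mapsto(gB_1g^{-1},gB_2g^{-1},gI,Jg^{-1})$ of $g\in\U(k)$.

Every self-conjugate monad has a framing. Forgetting it corresponds to taking the further quotient by the action $(I,J)\mapsto(Iu^{-1},uJ)$ of $u\in\U(r)$.
\end{thm}

\begin{proof}
Let $M$ be a self-conjugate monad. The value of $\sigma$ at $(0,0,1,0)$ is $M_3$, so $D=M_3^*M_3$ is positive definite. Applying $W=D^{-1/2}$, we may assume that $D=1$. By \eqref{gram} the columns of $(M_3~M_4)$ are now orthonormal, and the framings are precisely their completions to a unitary matrix $(M_3~M_4~\phi)$. Taking $U$ to be the inverse of this matrix, we may assume that $(M_3~M_4~\phi)=1$. The first two block rows of $M$ are then $M_3^*M$ and $M_4^*M$, which are the last two block rows of \eqref{gram}. Hence $(M,\phi)$ is a standard pair.

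Conversely, on $\ell_\infty$ any standard pair has $\sigma=(z_3~z_4~0)^{\mathrm{t}}$ injective and $\tau=(-z_4~z_3~0)$ surjective. Its Gram matrix agrees with \eqref{gram}, for $D=1$, in the last two block rows and columns. By Lemma~\ref{le:gram} it is therefore a framed monad if and only if
$$
M_2^*M_1=0,\qquad M_2^*M_2-M_1^*M_1=-c\,1.
$$
These are the equations (i) and (ii).

If $(U,W)$ carries one standard pair to another, then $U\diag(W,W,1)=1$. Thus $U=\diag(g,g,1)$, where $g=W^{-1}$ is unitary because $U$ is. Every $g\in\U(k)$ occurs in this way, and it acts on \eqref{std} as stated. Finally, the framings of the monad \eqref{std} are the matrices $\phi u^{-1}$ with $u\in\U(r)$. Applying $U=\diag(1,1,u)$ restores the standard form and replaces $(I,J)$ by $(Iu^{-1},uJ)$.
\end{proof}

\begin{rem}
The proof gives the inverse correspondence explicitly. With $W=(M_3^*M_3)^{-1/2}$, it is
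$$
B_1=WM_3^*M_1W,\qquad B_2=WM_4^*M_1W,\qquad I=WM_2^*\phi,\qquad J=\phi^*M_1W.
$$
These expressions and \eqref{std} are continuous, so the identification of framed classes with $\U(k)$-orbits is a homeomorphism for the quotient topologies.
\end{rem}

\section{The Moyal-Groenewold and Connes-Landi Planes}\label{se:planes}
The classification is now complete. In this last section we compare it with the statements in \cite{bvs} and relate it to instantons.

\subsection{The Moyal and toric equations}
The algebras $\A[\C^4_\hbar]$ and $\A[\C^4_\theta]$ of \cite{bvs} are generated by the $z_j$ and their conjugates $z_j^*$. Their defining relations are homogeneous in each of these two sets of generators. The relations which involve no conjugates are exactly \eqref{rels}, with
$$
(\mu,c)=(1,\ii\hbar(\alpha+\beta))\qquad\text{and}\qquad(\mu,c)=(e^{\ii\pi\theta},0)
$$
respectively, where $\hbar,\alpha,\beta,\theta$ are the deformation parameters. The subalgebra generated by the $z_j$ is therefore $S$, and the condition $\tau\sigma=0$ means the same over either algebra.

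We take the spaces $\mathfrak{M}(k;\hbar)$ and $\mathfrak{M}(k;\theta)$ to consist of self-conjugate monads with complex coefficients, as in the statements and proofs of \cite[Theorems~5.17 and~6.15]{bvs}. Their description there by smash products plays no part for us. Setting $r=2$ in Theorem~\ref{th:main} gives both results.

\begin{cor}\label{co:bvs}
For every $k\geq1$, the equivalence classes of framed self-conjugate monads over $\C^4_\hbar$ are the $\U(k)$-orbits of solutions of
$$
[B_1,B_2]+IJ=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=-\ii\hbar(\alpha+\beta)1.
$$
Those over $\C^4_\theta$ are the $\U(k)$-orbits of solutions of
$$
e^{-\ii\pi\theta}B_1B_2-e^{\ii\pi\theta}B_2B_1+IJ=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=0.
$$
\end{cor}

The sizes of $I$ and $J$ are interchanged in the printed statements. The following remarks account for the other differences.

\begin{rem}\label{re:real}
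The left-hand side of (ii) is Hermitian. If $\hbar(\alpha+\beta)$ is real and non-zero, as in \cite{bvs}, both spaces in the first half of the corollary are therefore empty. The equations of \cite{ns} correspond to real $c$. Theorem~\ref{th:main} holds for all complex $c$, so it covers both the printed and the corrected statement.
\end{rem}

\begin{rem}
In \cite[Definition~4.1]{bvs} a monad is required to be exact at both ends. This has to be understood away from the origin, where $\tau$ always vanishes. It then implies that $\tau$ is surjective at each point of $\ell_\infty$. It follows that $\sigma$ is injective there, since $\tau(0,0,s,t)^*=\sigma(0,0,-\bar t,\bar s)$. Thus Definition~\ref{de:monad} includes all such monads, and the correspondence restricts to them. If every solution of the equations is to occur, however, one cannot demand exactness everywhere. For $c=0$, the zero solution gives a map $\tau$ which vanishes at the point $(1,0,0,0)$.
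\end{rem}

\begin{rem}
The framing, which is explicit in \cite{don,kko}, is needed if the quotient is to be by $\U(k)$ alone. Take $k=1$, $c=0$ and $B_1=B_2=0$, and let $e_1,e_2$ be the standard basis of $\C^2$. The solutions $(I,J)=(e_1^*,e_2)$ and $(e_2^*,e_1)$ lie in different $\U(1)$-orbits, although their monads differ only by a permutation of basis vectors.
\end{rem}

\begin{rem}
Equivalence is described in \cite[\S5.3, \S6.3]{bvs} as change of bases in the three terms of the monad, with a reference to the group $\Sp(k+1)\times\GL(k,\RR)$ of \cite[Definition~4.8]{bvs}. That group is too small to bring $M_3$ and $M_4$ to a fixed form, as the proofs there require. For $k=1$, the vanishing of the symplectic pairing of $M_3$ with $M_4$ is invariant under it, whereas $\U(4)$ moves an orthonormal pair $(M_3,M_4)$ to any other.
\end{rem}

One might instead allow arbitrary linear changes of bases. By the usual polar decomposition argument, this gives the relation of Definition~\ref{de:equiv} again.

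\begin{lem}
Let $M$, $M'$ be self-conjugate monads, and let $a,b,e$ be invertible complex matrices with $b\sigma=\sigma'a$ and $e\tau=\tau'b$. Then $M$ and $M'$ are equivalent. If $b\phi=\phi'$ for framings $\phi$, $\phi'$, then they are equivalent as framed monads.
\end{lem}

\begin{proof}
We have $bM_j=M_j'a$ and $b^*M_j'=M_je^*$, so that $b^*bM_j=M_je^*a$. Choose a polynomial $p$ with $p(b^*b)=(b^*b)^{-1/2}$. Then $U:=b\,p(b^*b)$ is unitary and $UM_j=M_j'\,a\,p(e^*a)$. The matrix $a\,p(e^*a)$ is invertible because $UM_3$ is injective. In the framed case, the invertible matrix $(M_3~M_4~\phi)^*$ sends both $b^*b\phi$ and $\phi$ to $(0~0~1)^{\mathrm{t}}$. Hence $b^*b\phi=\phi$ and $U\phi=\phi'$.
\end{proof}

\subsection{From solutions to instantons}
We finish by checking directly that the equations lead to anti-self-dual curvature. The calculation is the classical one \cite{at}, adapted to the Moyal plane in \cite{ns}. For related $q$-deformations see \cite[\S9]{kko} and \cite[\S5]{cls}.

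Put $\lambda=\mu^2$ and suppose that $c=c_1+c_2$ with $c_1,c_2$ real. Let $\A$ be the unital $*$-algebra generated by $x_1,x_2$ with relations
$$
x_2x_1=\lambda x_1x_2,\qquad x_2^*x_1=\bar\lambda x_1x_2^*,\qquad [x_j,x_j^*]=c_j.
$$
In the coordinates of \cite{bvs} we have $x_1=\zeta_1^*$ and $x_2=-\zeta_2$. The case $c_1=c_2=0$ is $\RR^4_\theta$, and the case $\mu=1$ is $\RR^4_\hbar$, corrected as in Remark~\ref{re:real}. Define commuting $*$-automorphisms by $\gamma_1(x_1,x_2)=(x_1,\bar\lambda x_2)$ and $\gamma_2(x_1,x_2)=(\lambda x_1,x_2)$. The differential calculus is given by
\begin{equation}\label{calc}
(\D x_j)f=\gamma_j(f)\,\D x_j,\qquad (\D x_j^*)f=\gamma_j^{-1}(f)\,\D x_j^*,\qquad f\in\A.
\end{equation}
Differentiating these rules, we find in particular that
\begin{equation}\label{two}
\D x_j^*\D x_j=-\D x_j\D x_j^*,\qquad \D x_2^*\D x_1=-\bar\lambda\,\D x_1\D x_2^*,\qquad \D x_1^*\D x_2=-\lambda\,\D x_2\D x_1^*.
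\end{equation}
We use the orientation in which $x_1,x_2$ are complex coordinates. The anti-self-dual two-forms are then the bimodule spanned by $\omega:=\D x_1\D x_1^*-\D x_2\D x_2^*$, $\D x_1\D x_2^*$ and $\D x_2\D x_1^*$.

Given a solution of (i) and (ii), put
$$
V:=\begin{pmatrix}B_1+x_1&-\bar\mu B_2^*-\mu x_2^*\\ B_2+x_2&\mu B_1^*+\bar\mu x_1^*\\ J&I^*\end{pmatrix},\qquad
R:=\sum_{j=1,2}(B_j+x_j)^*(B_j+x_j)+J^*J.
$$
As in \cite{bvs}, the connection involves an inverse which is not polynomial. We assume that $\A$ has been enlarged, together with the $\gamma_j$ and the calculus \eqref{calc}, so that $R$ is invertible. This assumption is used only in the next proposition.

\begin{prop}
The matrix $V^*V$ is invertible, $P:=1-V(V^*V)^{-1}V^*$ is a projection, and the connection $P\circ\D$ has anti-self-dual curvature. Solutions in the same $\U(k)$-orbit give unitarily equivalent connections.
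\end{prop}

\begin{proof}
The lower left block of $V^*V$ is the left-hand side of (i) plus $\mu x_1x_2-\bar\mu x_2x_1$, hence zero. Equation (ii) says that $R=\sum_j(B_j+x_j)(B_j+x_j)^*+II^*$, so the lower right block is $\gamma_1\gamma_2(R)$. Thus $V^*V=\diag(R,\gamma_1\gamma_2(R))$ is invertible and $P=P^*=P^2$.

Differentiating $PV=0$ and $V^*P=0$, and then using \eqref{calc}, we obtain for the curvature
\begin{align*}
P(\D P)(\D P)P&=P(\D V)(V^*V)^{-1}(\D V^*)P\\
&=P\diag\left(\gamma_1(R^{-1}),\gamma_2(R^{-1}),0\right)(\D V)(\D V^*)P.
\end{align*}
This is anti-self-dual, since \eqref{two} gives
$$
(\D V)(\D V^*)=\begin{pmatrix}\omega&2\,\D x_1\D x_2^*&0\\ 2\,\D x_2\D x_1^*&-\omega&0\\0&0&0\end{pmatrix}.
$$
Lastly, $g\in\U(k)$ sends $V$ to $\diag(g,g,1)\,V\diag(g,g)^{-1}$, and so conjugates $P$ by a constant unitary matrix.
\end{proof}

\end{document}
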